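\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\begin{center}
\textbf{Asymptotically isochronous systems of quadratic recursions with all
their coefficients free: the exact threshold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract}

A system of $N$ first-order quadratic recursions has $N(N+1)(N+2)/2$
coefficients. Calogero ascertained the evolution of an $N(N+1)$-parameter
subclass, the affine images of $N$ uncoupled copies of $y\mapsto (1-y)^{2}$.
We do so for an explicit class of \textit{full dimension}, the affine images
of
\begin{equation*}
y_{n}(\ell +1)=(1-\varepsilon )[1-y_{n}(\ell )]^{2}+\varepsilon G_{n}(\mathbf{y}(\ell )),\qquad n=1,\dots ,N,
\end{equation*}
where $\mathbf{G}$ is \textit{any} quadratic map of the unit cube into
itself. If $\varepsilon \leq \varepsilon _{\ast }=1-(27/32)^{1/3}=0.05505\dots $
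then, for every $N$ and $\mathbf{G}$, every solution in the cube tends to a
solution with period $2$. The constant is \textit{exact}: the statement is
false for every $\varepsilon >\varepsilon _{\ast }$. Below the threshold there
are exactly $3^{N}$ solutions with period $2$ in the cube, and $2^{N}$ of them
attract almost all of it. For smaller couplings we also describe all real
solutions, and we treat every polynomial degree.

\bigskip

\textbf{Introduction}

This paper concerns the system
\begin{eqnarray}
x_{n}(\ell +1) &=&c_{n}+\sum_{m}C_{nm}x_{m}(\ell )+\sum_{m}d_{nm}[x_{m}(\ell )]^{2}  \notag \\
&&+\sum_{m_{1}>m_{2}}D_{nm_{1}m_{2}}x_{m_{1}}(\ell )x_{m_{2}}(\ell ).
\label{sys}
\end{eqnarray}
We show that its evolution can be ascertained when the coefficients are
restricted by \textit{inequalities} only.

\textbf{Notation}. The time is $\ell =0,1,2,\dots $. Component indices run
from $1$ to $N$, vectors and matrices are boldface, and $K=[0,1]^{N}$. All
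coefficients and solutions are real. A solution is \textit{2-periodic} if
$\mathbf{x}(\ell +2)=\mathbf{x}(\ell )$; this includes equilibria. It is
\textit{asymptotically isochronous} (with period 2) if
$\mathbf{x}(\ell +2)-\mathbf{x}(\ell )\rightarrow 0$. $\blacksquare $

Calogero analyzed the recursion $y\mapsto (1-y)^{2}$ in [1], and applied an
affine change of variables to two copies of it in [2] and to $N$ copies in
[3]. He obtained systems (\ref{sys}) with $N(N+1)$ parameters, $2^{N}$
explicit 2-periodic solutions, and a region of asymptotic isochrony. The
sequel [4] treats higher degrees with the same $N(N+1)$ parameters, and points
out that the subclass becomes relatively smaller as $N$ grows. All these
systems decouple. A general system of our class does not decouple under any
affine change of variables, as a count of parameters shows for $N\geq 2$.

Our systems are coupled map networks, and several ideas come from that
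subject. MacKay and Sepulchre [5] continued the steady states of bistable
networks over a range of couplings independent of the size of the network, by
working in the maximum norm. Fronts between the two phases of a cycle go back
to Kaneko [6]. The pinning of fronts at weak coupling and their motion at
stronger coupling were studied by Keener [7] and, for one-way coupled maps, in
[8]. Our convergence argument is of the ``small gain'' kind used for monotone
systems [9], and the angular distance we use is that of Dubiner [10]. In view
of [5], one expects the periodic solutions to survive \textit{some} small
coupling. What is new here, to our knowledge, is the \textit{exact} range of
couplings in which \textit{every} solution in the cube converges, for all $N$
and all quadratic interactions at once.

\bigskip

\textbf{Results}

We start from the coupled recursions
\begin{equation}
y_{n}(\ell +1)=F_{n}(\mathbf{y}(\ell )),\qquad F_{n}(\mathbf{y})=(1-\varepsilon )(1-y_{n})^{2}+\varepsilon G_{n}(\mathbf{y}),
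\label{seed}
\end{equation}
where $0\leq \varepsilon \leq 1$ and $\mathbf{G}$ is \textit{admissible}: each
$G_{n}$ is a polynomial of degree at most 2 with $0\leq G_{n}\leq 1$ on $K$.
Then $\mathbf{F}$ maps $K$ into itself. For example, one may take
$G_{n}=[1+Q_{n}(2y_{1}-1,\dots ,2y_{N}-1)]/2$, where $Q_{n}$ is any quadratic
polynomial whose coefficients have moduli summing to at most 1. So the
admissible maps form a convex set with nonempty interior.

As in [3], set $\mathbf{x}=\mathbf{a}+\mathbf{By}$, with $\mathbf{a}$
arbitrary and $\mathbf{B}=(b_{nm})$ invertible. Write
$\mathbf{B}^{-1}=(\widetilde{b}_{nm})$,
$\widetilde{\mathbf{c}}=\mathbf{B}^{-1}\mathbf{a}$ and
$f_{ijk}=\frac{1}{2}\partial _{j}\partial _{k}F_{i}$. Expanding $\mathbf{F}$
about $-\widetilde{\mathbf{c}}$ turns (\ref{seed}) into (\ref{sys}), with
\begin{equation}
\begin{aligned}
c_{n}&=a_{n}+\sum_{i}b_{ni}F_{i}(-\widetilde{\mathbf{c}}), &
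C_{nm}&=\sum_{i,j}b_{ni}\,\partial _{j}F_{i}(-\widetilde{\mathbf{c}})\,\widetilde{b}_{jm}, \\
d_{nm}&=\sum_{i,j,k}b_{ni}f_{ijk}\widetilde{b}_{jm}\widetilde{b}_{km}, &
D_{nm_{1}m_{2}}&=2\sum_{i,j,k}b_{ni}f_{ijk}\widetilde{b}_{jm_{1}}\widetilde{b}_{km_{2}}.
\end{aligned}
\label{coef}
\end{equation}
The class of [3] is the case $\varepsilon =0$. For fixed $\varepsilon >0$,
$\mathbf{a}$ and $\mathbf{B}$, (\ref{coef}) is an affine bijection between the
coefficients of $\mathbf{G}$ and those of (\ref{sys}). Our class therefore has
nonempty interior in the space of \textit{all} systems (\ref{sys}). The
numbers of free parameters compare as follows:
\begin{equation*}
\begin{array}{l|rrrrrr}
N & 1 & 2 & 3 & 4 & 5 & 6 \\ \hline
\text{Ref. [3]: }N(N+1) & 2 & 6 & 12 & 20 & 30 & 42 \\
\text{here: }N(N+1)(N+2)/2 & 3 & 12 & 30 & 60 & 105 & 168
\end{array}
\end{equation*}

We state the results for $\mathbf{y}$ in $K$; they hold equally for
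$\mathbf{x}$ in the parallelepiped $\mathbf{a}+\mathbf{B}K$. Let
\begin{equation*}
\varepsilon _{\ast }=1-(27/32)^{1/3},\qquad y_{\ast }=1-2^{4/3}/3=0.16005\dots ,
\end{equation*}
\begin{equation*}
J_{1}=[2/3,1],\qquad J_{2}=[y_{\ast },2/3],\qquad J_{3}=[0,y_{\ast }].
\end{equation*}
A solution has \textit{type} $\mathbf{j}\in \{1,2,3\}^{N}$ if, for all $n$,
$y_{n}(\ell )$ lies in $J_{j_{n}}$ for even $\ell $ and in $J_{4-j_{n}}$ for
odd $\ell $.

\medskip

\textbf{Theorem 1}. \textit{Let $N$ be arbitrary, $\mathbf{G}$ admissible and
$0\leq \varepsilon \leq \varepsilon _{\ast }$.}

(i) \textit{For each $\mathbf{j}$ there is exactly one 2-periodic solution
$\overline{\mathbf{y}}^{\mathbf{j}}$ of (\ref{seed}) of type $\mathbf{j}$. It
is the limit of the iteration (\ref{iter}) below, which converges
geometrically at a rate independent of $N$ and $\mathbf{G}$.}

(ii) \textit{Every solution starting in $K$ has some type $\mathbf{j}$ from a
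certain time on, and then
$\mathbf{y}(\ell )-\overline{\mathbf{y}}^{\mathbf{j}}(\ell )\rightarrow 0$.
Once $y_{n}$ lies in $J_{1}\cup J_{3}$, it alternates between these two
intervals forever. In particular, if no $y_{n}(0)$ lies in $(y_{\ast },2/3)$,
then $\mathbf{j}$ is given by $y_{n}(0)\in J_{j_{n}}$.}

(iii) \textit{If $\varepsilon <\varepsilon _{\ast }$, the $3^{N}$ solutions
$\overline{\mathbf{y}}^{\mathbf{j}}$ are distinct and hyperbolic, with one
unstable direction for each $n$ such that $j_{n}=2$. The convergence in (ii)
is exponential. Almost every initial datum in $K$ is attracted to one of the
$2^{N}$ stable solutions, those with $\mathbf{j}\in \{1,3\}^{N}$.}

\medskip

\textbf{Theorem 2}. \textit{For every $\varepsilon \in (\varepsilon _{\ast },1]$
there are an $N$, an admissible $\mathbf{G}$, and a nonempty open set of
initial data in $K$ whose solutions are not asymptotically isochronous with
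period 2.}

\medskip

Both proofs use the fact that the classes are \textit{nested}. If
$\varepsilon <\varepsilon ^{\prime }$, the system with data
$(\varepsilon ,\mathbf{G})$ coincides with the system with data
$(\varepsilon ^{\prime },\mathbf{G}^{\prime })$, where
\begin{equation}
G_{n}^{\prime }=(1-\varepsilon /\varepsilon ^{\prime })(1-y_{n})^{2}+(\varepsilon /\varepsilon ^{\prime })G_{n}
\label{nest}
\end{equation}
is again admissible.

For Theorem 1 we therefore rewrite the system with coupling
$\varepsilon _{\ast }$. Put $\lambda =1-\varepsilon _{\ast }$,
$r=2^{-1/3}=0.793700\dots $ and $s=2^{-5/3}=0.314980\dots $, so that
\begin{equation*}
\lambda =3s,\quad r^{2}=2s,\quad r=8s^{2},\quad 4rs=1,\quad \lambda ^{2}=r+s^{2},\quad \varepsilon _{\ast }<1/18.
\end{equation*}
In the variables $u_{n}=\lambda (1-y_{n})\in [0,\lambda ]$ the system reads
\begin{equation}
u_{n}(\ell +1)=\gamma _{n}(\mathbf{u}(\ell ))-[u_{n}(\ell )]^{2},\qquad
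\gamma _{n}=\lambda (1-\varepsilon _{\ast }G_{n})\in \Lambda :=[\lambda ^{2},\lambda ].
\label{u}
\end{equation}
The intervals $J_{j}$ become $I_{1}=[0,s]$, $I_{2}=[s,r]$ and
$I_{3}=[r,\lambda ]$. Since $\lambda ^{2}-s^{2}=r$ and $\lambda -r^{2}=s$,
\begin{equation}
u\mapsto \alpha -u^{2}\ \text{ maps }I_{1}\text{ into }I_{3}\text{ and }I_{3}\text{ into }I_{1},\quad \text{for all }\alpha \in \Lambda .
\label{swap}
\end{equation}
We measure distances on $[0,\lambda ]$ and on $\Lambda $ by the angles
$\theta ,\varphi \in [0,\pi ]$ defined by
\begin{align*}
\theta (u)&=\int_{0}^{u}\frac{dt}{\omega (t)}, & \omega (u)&=\sqrt{u(\lambda -u)}, \\
\varphi (\alpha )&=\int_{\lambda ^{2}}^{\alpha }\frac{dt}{\sigma (t)}, & \sigma (\alpha )&=\sqrt{(\alpha -\lambda ^{2})(\lambda -\alpha )}.
\end{align*}
The plan is to show that the coupling stretches angles by a factor at most 2,
while a single recursion responds to a 2-periodic drive with a factor less
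than $1/2$.

\medskip

\textbf{Lemma 1}. \textit{On $[0,\lambda ]^{N}$ one has}
\begin{equation}
\sum_{m}|\partial \gamma _{n}/\partial u_{m}|\,\omega (u_{m})\leq 2\sigma (\gamma _{n}),
\label{bern}
\end{equation}
\begin{equation}
|\varphi (\gamma _{n}(\mathbf{u}))-\varphi (\gamma _{n}(\mathbf{u}^{\prime }))|\leq 2\max_{m}|\theta (u_{m})-\theta (u_{m}^{\prime })|.
\label{lip1}
\end{equation}

\textit{Proof}. The Bernstein--Szeg\H{o} inequality [11, Section 5.1] states
that a real trigonometric polynomial $P$ of degree at most $p$ with
$|P|\leq 1$ satisfies $|P^{\prime }|\leq p\sqrt{1-P^{2}}$. Apply it, with
$p=2$ and at $t=0$, to
$P=(2\gamma _{n}-\lambda -\lambda ^{2})/(\lambda -\lambda ^{2})$ along the
curve $u_{m}(t)=\lambda \sin ^{2}[(\theta (u_{m})\pm t)/2]$, each sign being
that of $\partial \gamma _{n}/\partial u_{m}$. This gives (\ref{bern}).
Integration along a segment in the variables $\theta $ gives (\ref{lip1}) when
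$\gamma _{n}$ avoids the endpoints of $\Lambda $. The general case follows by
shrinking $\gamma _{n}$ towards the midpoint of $\Lambda $ and taking a limit.
$\blacksquare $

\medskip

Two steps of one recursion, driven by $\alpha $ and then by $\beta $ in
$\Lambda $, give the map $T_{\alpha ,\beta }(u)=\beta -(\alpha -u^{2})^{2}$ of
$[0,\lambda ]$ into itself. It increases with $u$ and $\beta $ and decreases
with $\alpha $. The two extreme cases factor as follows:
\begin{equation}
\begin{aligned}
\Phi _{1}(u)&:=u-T_{\lambda ,\lambda ^{2}}(u)=u(u-r)^{2}(u+2r), \\
\Phi _{2}(u)&:=T_{\lambda ^{2},\lambda }(u)-u=(\lambda -u)(u-s)^{2}(u+5s).
\end{aligned}
\label{fact}
\end{equation}
These double roots are what singles out $\varepsilon _{\ast }$.

\medskip

\textbf{Lemma 2}. \textit{$T_{\alpha ,\beta }$ has exactly one fixed point
$U_{j}(\alpha ,\beta )$ in each $I_{j}$, and it depends continuously on
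$(\alpha ,\beta )\in \Lambda ^{2}$. On $I_{j}$, the sign of
$T_{\alpha ,\beta }(u)-u$ is that of $(-1)^{j}(u-U_{j})$. A fixed point equals
$s$ or $r$ only if $\alpha $ and $\beta $ are endpoints of $\Lambda $.
Finally, $\alpha -[U_{j}(\alpha ,\beta )]^{2}=U_{4-j}(\beta ,\alpha )$.}

\textit{Proof}. For $(\alpha ,\beta )$ in the interior of $\Lambda ^{2}$ we
have $-\Phi _{1}<T_{\alpha ,\beta }(u)-u<\Phi _{2}$. This quartic is thus
positive at $0$ and $r$ and negative at $s$ and $\lambda $, so it has a root
$U_{j}$ inside each $I_{j}$. Its four roots sum to zero, hence
\begin{equation*}
T_{\alpha ,\beta }(u)-u=(u+U_{1}+U_{2}+U_{3})(u-U_{1})(u-U_{2})(U_{3}-u).
\end{equation*}
By continuity of the roots this holds on all of $\Lambda ^{2}$, with
$U_{j}\in I_{j}$. By monotonicity and (\ref{fact}), $s$ is a root only for
$(\alpha ,\beta )=(\lambda ^{2},\lambda )$, and then $U_{1}=U_{2}=s$.
Likewise $r$ is a root only for $(\lambda ,\lambda ^{2})$, and then
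$U_{2}=U_{3}=r$. This proves all but the last claim.

For that claim, $v=\alpha -U_{j}^{2}\geq 0$ is a fixed point of
$T_{\beta ,\alpha }$. It lies in $I_{4-j}$, by (\ref{swap}) if $j\neq 2$, and
because $v^{2}=\beta -U_{2}\in [s^{2},r^{2}]$ if $j=2$. $\blacksquare $

\medskip

The next inequality is the central step. It holds uniformly, up to and
including the points where two fixed points merge.

\medskip

\textbf{Lemma 3}. \textit{Let $u=U_{j}(\alpha ,\beta )$, $v=\alpha -u^{2}$ and
$\kappa =0.97$. Then}
\begin{equation}
\sigma (\beta )+2v\,\sigma (\alpha )\leq \tfrac{1}{2}\kappa \,|1-4uv|\,\omega (u).
\label{key}
\end{equation}
\textit{Moreover $4uv>1$ if $s<u<r$, and $4uv<1$ if $u<s$ or $u>r$.}

\textit{Proof}. We have $\alpha =v+u^{2}$ and $\beta =u+v^{2}$. Put
$\tau =\alpha -\lambda ^{2}$ and
\begin{equation*}
X_{1}=(\beta -\lambda ^{2})+2v(\lambda -\alpha ),\qquad X_{2}=(\lambda -\beta )+2v\tau .
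\end{equation*}
By the Cauchy--Schwarz inequality, the left side of (\ref{key}) is at most
$\sqrt{X_{1}X_{2}}$. Inserting $\lambda -u^{2}=v+(\lambda -\alpha )$ and
$\lambda ^{2}-u^{2}=v-\tau $ in the definitions of $\Phi _{1}$ and $\Phi _{2}$
gives
\begin{equation*}
X_{1}=\Phi _{1}(u)-(\lambda -\alpha )^{2}\leq \Phi _{1}(u),\qquad X_{2}=\Phi _{2}(u)+\tau ^{2}.
\end{equation*}
We always have $\tau \leq v$, so $\tau ^{2}\leq X_{2}/2$ and
$X_{2}\leq 2\Phi _{2}$. If $u\leq r$, then $v^{2}\geq \lambda ^{2}-r=s^{2}$
and $\tau \leq 3s\varepsilon _{\ast }\leq v/6$, so $\tau ^{2}\leq X_{2}/12$
and $X_{2}\leq \frac{12}{11}\Phi _{2}$. Since $5s<2r$, (\ref{fact}) yields
\begin{equation*}
\sqrt{X_{1}X_{2}}\leq \tfrac{1}{2}qR\,\omega (u),\qquad R:=2|u-s||u-r|(u+2r),
\end{equation*}
with $q=\sqrt{12/11}$ for $u\leq r$ and $q=\sqrt{2}$ for $u>r$. Both
$0.92\sqrt{12/11}$ and $\frac{5}{8}\sqrt{2}$ are less than $\kappa $. So it
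suffices to show that $R\leq 0.92|1-4uv|$ for $u\leq r$, and that
$R\leq \frac{5}{8}|1-4uv|$ for $u>r$. The four cases below also give the sign
of $1-4uv$.

(a) $0\leq u\leq s$. Here $v\leq \sqrt{\lambda -u}\leq r+(s-u)/(2r)$, so
\begin{equation*}
1-4uv\geq (2/r)(s-u)(2r^{2}-u).
\end{equation*}
Also $(r-u)(u+2r)=(2r^{2}-u)+u(1-r-u)\leq 1.02(2r^{2}-u)$, because
$u(1-r-u)\leq (1-r)^{2}/4<0.011$ and $2r^{2}-u>0.94$. Hence
$R\leq 1.02\,r(1-4uv)\leq 0.81(1-4uv)$.

(b) $s\leq u\leq 2s$. Here $v\geq \lambda ^{2}-u^{2}$, so
\begin{equation*}
4uv-1\geq 4(u-s)(r-su-u^{2}).
\end{equation*}
The quadratic $1.84(r-su-u^{2})-(r-u)(u+2r)$ is concave. It equals
$0.184\dots $ at $u=s$ and $0.0020\dots $ at $u=2s$, so it is positive in
between. Hence $R\leq 0.92(4uv-1)$.

(c) $2s\leq u\leq r$. Here $v\geq v_{0}:=\sqrt{\lambda ^{2}-u}$. Put
$z=v_{0}+s$, so that $z<0.828$ and $r-u=(v_{0}-s)z$. Then
\begin{equation*}
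4uv-1\geq 4u(v_{0}-s)-4s(r-u)=\frac{4(r-u)(u-sz)}{z}\geq \frac{4(r-u)(u-s)}{z}.
\end{equation*}
The function $z(u+2r)$ has derivative $z-(u+2r)/(2v_{0})<0$, and at $u=2s$ it
is less than $0.828\cdot 2.218<1.84$. Hence $R\leq 0.92(4uv-1)$.

(d) $r<u\leq \lambda $. Here $v\leq \lambda -u^{2}$, so
\begin{equation*}
1-4uv\geq 2(u-r)(2u^{2}+2ru-r^{2}).
\end{equation*}
Moreover
\begin{equation*}
\tfrac{5}{8}(2u^{2}+2ru-r^{2})-(u-s)(u+2r)=\tfrac{1}{4}u^{2}-(\tfrac{3}{4}r-s)u+\tfrac{1}{2}-\tfrac{5}{8}r^{2}.
\end{equation*}
This is positive, since
$(\frac{3}{4}r-s)^{2}<0.08<\frac{1}{2}-\frac{5}{8}r^{2}$. Hence
$R\leq \frac{5}{8}(1-4uv)$. $\blacksquare $

\medskip

In the interior of $\Lambda ^{2}$, implicit differentiation gives
$(1-4uv)\,du=d\beta -2v\,d\alpha $. By (\ref{key}) this means
$|d\theta (u)|\leq \frac{1}{2}\kappa \max (|d\varphi (\alpha )|,|d\varphi (\beta )|)$.
Integrating, and using continuity at the boundary, we get on all of
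$\Lambda ^{2}$
\begin{multline}
|\theta (U_{j}(\alpha ,\beta ))-\theta (U_{j}(\alpha ^{\prime },\beta ^{\prime }))| \\
\leq \tfrac{1}{2}\kappa \max \{|\varphi (\alpha )-\varphi (\alpha ^{\prime })|,|\varphi (\beta )-\varphi (\beta ^{\prime })|\}.
\label{lip2}
\end{multline}

\textbf{Proof of Theorem 1}. (i) By Lemma 2, the pairs
$(\mathbf{u},\mathbf{v})=(\mathbf{u}(0),\mathbf{u}(1))$ belonging to
2-periodic solutions of type $\mathbf{j}$ are exactly the fixed points of the
map
\begin{equation}
u_{n}\mapsto U_{j_{n}}(\gamma _{n}(\mathbf{u}),\gamma _{n}(\mathbf{v})),\qquad
v_{n}\mapsto U_{4-j_{n}}(\gamma _{n}(\mathbf{v}),\gamma _{n}(\mathbf{u}))
\label{iter}
\end{equation}
of $[0,\lambda ]^{2N}$ into itself. By (\ref{lip1}) and (\ref{lip2}), this map
contracts the maximal difference of the angles $\theta $ by the factor
$\kappa $. Banach's fixed point theorem gives (i).

(ii) By (\ref{swap}), each component either stays in $I_{2}$ forever, or
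alternates between $I_{1}$ and $I_{3}$ from its first visit to one of them. So
the solution eventually has a type $\mathbf{j}$. Let $\overline{\mathbf{u}}$
be the 2-periodic solution of that type, put
\begin{equation*}
\delta =\limsup_{\ell \rightarrow \infty }\max_{n}|\theta (u_{n}(\ell ))-\theta (\overline{u}_{n}(\ell ))|,
\end{equation*}
and fix $\delta ^{\prime }>\delta $ and $n$. Let $[\alpha _{-},\alpha _{+}]$
and $[\beta _{-},\beta _{+}]$ consist of the points of $\Lambda $ within
angular distance $2\delta ^{\prime }$ of
$\gamma _{n}(\overline{\mathbf{u}}(0))$ and of
$\gamma _{n}(\overline{\mathbf{u}}(1))$, respectively. By (\ref{lip1}), for
large $k$ the numbers $w_{k}=u_{n}(2k)\in I_{j_{n}}$ satisfy
\begin{equation*}
T_{\alpha _{+},\beta _{-}}(w_{k})\leq w_{k+1}\leq T_{\alpha _{-},\beta _{+}}(w_{k}).
\end{equation*}
Both maps are continuous and increasing. So if $w$ is the upper or the lower
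limit of $w_{k}$, then
$T_{\alpha _{+},\beta _{-}}(w)\leq w\leq T_{\alpha _{-},\beta _{+}}(w)$. By
the sign rule of Lemma 2, $w$ lies between $U_{j_{n}}(\alpha _{+},\beta _{-})$
and $U_{j_{n}}(\alpha _{-},\beta _{+})$. By (\ref{lip2}), both of these are
within angular distance $\kappa \delta ^{\prime }$ of $\overline{u}_{n}(0)$.
The same argument applies at odd times. Hence
$\delta \leq \kappa \delta ^{\prime }$ for all $\delta ^{\prime }>\delta $,
and so $\delta =0$.

(iii) If the original coupling is less than $\varepsilon _{\ast }$, then
(\ref{nest}) shows that $\gamma _{n}$ is interior to $\Lambda $ whenever
$0<u_{n}<\lambda $. By Lemma 2, no component of a 2-periodic solution
$\overline{\mathbf{u}}$ then takes the value $s$ or $r$. So different types
give different solutions. By Lemma 3, the number
$4\overline{u}_{n}(0)\overline{u}_{n}(1)$ exceeds 1 if $j_{n}=2$ and lies in
$[0,1)$ otherwise.

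For $0\leq t\leq 1$ consider the linear recursion
\begin{equation*}
\xi _{n}(\ell +1)=-2\overline{u}_{n}(\ell )\xi _{n}(\ell )+e_{n}(\ell ),\qquad
e_{n}(\ell )=t\sum_{m}\frac{\partial \gamma _{n}}{\partial u_{m}}(\overline{\mathbf{u}}(\ell ))\,\xi _{m}(\ell ).
\end{equation*}
For $t=1$ it is the linearization of (\ref{u}). We claim that its two-step
matrix has no eigenvalue $\mu $ with $|\mu |=1$. Take a complex solution with
$\xi _{n}(\ell +2)=\mu \xi _{n}(\ell )$ and $|\mu |=1$, and write
$u=\overline{u}_{n}(\ell )$, $v=\overline{u}_{n}(\ell +1)$. Since
$|\mu -4uv|\geq |1-4uv|$,
\begin{equation}
|1-4uv|\,|\xi _{n}(\ell )|\leq |e_{n}(\ell +1)|+2v|e_{n}(\ell )|.  \label{lin}
\end{equation}

Let $Z$ be the set of $n$ for which $\overline{u}_{n}$ takes the value $0$ or
$\lambda $. For $n\in Z$, (\ref{u}) forces $\overline{u}_{n}$ to alternate
between $0$ and $\lambda $, and forces $\gamma _{n}(\overline{\mathbf{u}}(\ell ))$
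to be an endpoint of $\Lambda $, hence an extremum of $\gamma _{n}$ on the
cube. Thus $\partial \gamma _{n}/\partial u_{m}=0$ there for $m\notin Z$, and
the inward derivatives for $m\in Z$ all have the same sign. Markov's
inequality [11, Section 5.1] bounds the slope of a quadratic polynomial on an
interval by 4 times its oscillation divided by the length of the interval.
Apply it on the segment along which all the $u_{m}$, $m\in Z$, cross
$[0,\lambda ]$ together. It gives
$\sum_{m}|\partial \gamma _{n}/\partial u_{m}|\leq 4\varepsilon _{\ast }$. By
(\ref{lin}) with $uv=0$, the number $M=\max_{n\in Z,\ell }|\xi _{n}(\ell )|$
satisfies $M\leq 12\varepsilon _{\ast }M$. So $M=0$.

Next let
$M^{\prime }=\max_{n\notin Z,\ell }|\xi _{n}(\ell )|/\omega (\overline{u}_{n}(\ell ))$.
By (\ref{bern}),
$|e_{n}(\ell )|\leq 2M^{\prime }\sigma (\gamma _{n}(\overline{\mathbf{u}}(\ell )))$.
Then (\ref{lin}) and (\ref{key}) give $M^{\prime }\leq \kappa M^{\prime }$, so
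$M^{\prime }=0$. This proves the claim. The number of eigenvalues outside the
unit circle is therefore the same at $t=1$ as at $t=0$, where it is the number
of $n$ with $j_{n}=2$.

We now use the stable manifold theorem for smooth maps, not necessarily
invertible [12, Section 5]. Near a hyperbolic fixed point, the orbits that
stay close to it form a submanifold whose codimension is the number of
unstable directions, and they converge exponentially. This gives the rate in
(ii). It also shows that the data attracted to an unstable
$\overline{\mathbf{u}}$ lie in the iterated preimages of a null set. Such
preimages are null, because the Jacobian determinant of (\ref{u}) is a
polynomial that is not identically zero. Indeed, at the center of the cube the
Jacobian matrix is $-\lambda $ times the identity plus a matrix whose absolute
row sums are at most $2\varepsilon _{\ast }<\lambda $, by (\ref{bern}).
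$\blacksquare $

\medskip

\textbf{Proof of Theorem 2}. By (\ref{nest}) we may assume
$\varepsilon _{\ast }<\varepsilon \leq 1/15$. In this proof
$\lambda =1-\varepsilon $, so that
\begin{equation*}
\Delta :=\min_{u\geq 0}(u^{3}-2\lambda u+1)=1-\sqrt{32\lambda ^{3}/27}>0.
\end{equation*}
Choose $N\geq 3$ with $(3/5)^{N-2}<5\Delta $; for $\varepsilon =1/15$, $N=7$
will do. Take
\begin{equation*}
G_{1}=y_{N},\qquad G_{n}=1-y_{n-1}\quad (n=2,\dots ,N).
\end{equation*}
This imitates a ring oscillator. Each variable tends to copy the phase of its
predecessor, except for the first, which tends to invert it.

Call $y_{n}$ \textit{high} if $y_{n}\geq 2/3$ and \textit{low} if
$y_{n}\leq 4/25$. Its \textit{phase} $\psi _{n}(\ell )$ is $(-1)^{\ell }$ if
it is high, $-(-1)^{\ell }$ if it is low, and $0$ otherwise. Extend the phases
to all integers $n$ by $\psi _{n+N}=-\psi _{n}$, and read the indices of
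$y_{n}$ and $G_{n}$ modulo $N$. We have the rule
\begin{equation}
\psi _{n}(\ell )=1\text{ and }\psi _{n-1}(\ell )\neq -1\quad \Longrightarrow \quad \psi _{n}(\ell +1)=1.
\label{rule}
\end{equation}
Indeed, for both kinds of link the hypothesis gives $G_{n}\leq 21/25$ if
$y_{n}$ is high, and $G_{n}\geq 4/25$ if $y_{n}$ is low. The rule follows
because, for $\varepsilon \leq 1/15$,
\begin{equation*}
\tfrac{1}{9}\lambda +\tfrac{21}{25}\varepsilon \leq \tfrac{4}{25},\qquad
\left( \tfrac{21}{25}\right) ^{2}\lambda +\tfrac{4}{25}\varepsilon \geq \tfrac{2}{3}.
\end{equation*}

Say that there is a \textit{front at} $k$ if
$\psi _{k-N+1}=\dots =\psi _{k-1}=1$. If moreover $\psi _{k}\neq 1$, then
$\psi _{k-N}\neq -1$, and by (\ref{rule}) there is a front at $k$ at the next
time too. If instead $\psi _{k}=1$, then at the next time there is a front at
$k+1$. All data with $y_{1}(0),\dots ,y_{N-1}(0)>2/3$ have a front at $N$.

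We show that a front cannot stop. Suppose it stays at $k$ forever, with
$\psi _{k}\neq 1$. For $k-N<n<k$ the variable $y_{n}$ is alternately high and
low. Let $H_{n}$ be the upper limit of $1-y_{n}$ along its high times, $L_{n}$
the upper limit of $y_{n}$ along its low times, and
$E_{n}=\max (H_{n},L_{n})\leq 1/3$. For $k-N+1<n<k$, (\ref{seed}) gives
\begin{equation*}
L_{n}\leq \tfrac{1}{3}H_{n}+\varepsilon E_{n-1},\qquad H_{n}\leq 2L_{n}+\varepsilon E_{n-1}.
\end{equation*}
Hence $E_{n}\leq 9\varepsilon E_{n-1}\leq \frac{3}{5}E_{n-1}$, and so
$E_{k-1}\leq \eta :=\frac{1}{3}(3/5)^{N-2}$.

Consider the times $\ell $ of the parity at which a high $y_{k}$ would mean
$\psi _{k}=1$. At those times $y_{k}<2/3$ and $G_{k}\leq \eta +o(1)$, and one
step later $G_{k}\geq 1-\eta -o(1)$. With $u=\lambda [1-y_{k}(\ell )]$, two
steps of (\ref{seed}) give
\begin{eqnarray*}
y_{k}(\ell +2)-y_{k}(\ell ) &\geq &[1-y_{k}(\ell )](u^{3}-2\lambda u+1)-3\varepsilon \eta -o(1) \\
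&\geq &\Delta /3-3\varepsilon \eta -o(1).
\end{eqnarray*}
The first term on the right is the exact increment when $G_{k}$ takes the
values $0$ and then $1$. By the choice of $N$, $3\varepsilon \eta <\Delta /3$.
So $y_{k}$ would be unbounded, which is impossible.

The front therefore advances forever. When it leaves $k$, we have
$\psi _{k}=1$ at two consecutive times. Taking $k\equiv 1$ and $k\equiv N+1$
modulo $2N$, we see that $y_{1}$ is high at infinitely many even times and low
at infinitely many even times. In particular, no solution with a front is
2-periodic.

Finally, suppose that a solution with a front had
$\mathbf{y}(\ell +2)-\mathbf{y}(\ell )\rightarrow 0$. Any limit point of its
values at even times would start a 2-periodic solution. That solution would
have a front, since having one is a closed condition. This is a contradiction.
$\blacksquare $

\medskip

The threshold is exact for the statement that covers all $N$ and all
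$\mathbf{G}$. For a particular $N$ or $\mathbf{G}$, asymptotic isochrony may
persist beyond it.

\bigskip

\textbf{Additional findings}

Theorem 1 concerns the invariant cube. Closer to the systems of [3] we can
describe \textit{all} real solutions. The neighborhood is again independent of
$N$, but we do not claim that it is optimal. We use the variables
$w_{n}=1-y_{n}$ and the maximum norm.

\medskip

\textbf{Theorem 3}. \textit{Let
$w_{n}(\ell +1)=1-[w_{n}(\ell )]^{2}+P_{n}(\mathbf{w}(\ell ))$, where each
$P_{n}$ is a polynomial of degree at most 2 whose coefficients have moduli
summing to at most $1/400$. Then there are exactly $4^{N}$ real 2-periodic
solutions. Every real solution either tends to one of them or diverges doubly
exponentially.}

\textit{Proof}. If $\Vert \mathbf{w}(\ell )\Vert =M\geq 2$, then
$\Vert \mathbf{w}(\ell +1)\Vert \geq M^{2}-1-M^{2}/400\geq 0.7M^{2}$. So the
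quantity $0.7\Vert \mathbf{w}\Vert \geq 1.4$ is at least squared at each later
step. Otherwise $\Vert \mathbf{w}(\ell )\Vert <2$ for all $\ell $. In that
region $|P_{n}|\leq 0.01$, and $P_{n}$ has Lipschitz constant at most $0.01$.
Let
\begin{equation*}
W_{1}=[-1.7,-1.5],\ \ W_{2}=[0.55,0.68],\ \ W_{3}=[-0.1,0.1],\ \ W_{4}=[0.98,1.01].
\end{equation*}

A component $w$ with $|w|\geq 1.7$ would exceed 2 in modulus two steps later.
So $-1.7<w\leq 1.01$ for $\ell \geq 1$. If $w$ is ever outside $W_{1}$ at such
a time, its next three values are at least $-1.26$, $-0.6$ and $-0.04$, and it
then stays in $[-0.04,1.01]$. If it is afterwards ever outside $W_{2}$, then
$|w|\leq 0.55$ at that time or the next. For $0.1\leq \rho \leq 0.55$, a bound
$|w|\leq \rho $ implies, two steps later,
\begin{equation*}
|w|\leq 1.01-(0.99-\rho ^{2})^{2}\leq \rho -0.01.
\end{equation*}
The last inequality holds at both ends of the range, hence throughout by
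convexity. Also, one step maps $W_{3}$ into $W_{4}$ and $W_{4}$ into $W_{3}$.
So at even and odd times each component eventually follows one of the four
patterns $(W_{1},W_{1})$, $(W_{2},W_{2})$, $(W_{3},W_{4})$, $(W_{4},W_{3})$.

Each of the $4^{N}$ choices of patterns contains a 2-periodic solution. To see
this, take $\ell $ modulo 2. For the last two patterns, use the recursion to
express $w_{n}(\ell +1)$. For the first two, write it as
$w_{n}(\ell )=\mp [1+P_{n}(\mathbf{w}(\ell ))-w_{n}(\ell +1)]^{1/2}$. These
formulas map the product of the $2N$ intervals into itself, and Brouwer's
theorem applies.

Now take two solutions that eventually follow the same patterns. Let
$\delta _{n}$ be the upper limit of the modulus of the difference of their
$n$-th components, and let $\delta =\max_{n}\delta _{n}$. For the first two
patterns, $1.1\delta _{n}\leq \delta _{n}+0.01\delta $. For the last two, two
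steps give $\delta _{n}\leq 0.2\cdot 2.02\,\delta _{n}+3.02\cdot 0.01\,\delta $.
In both cases $\delta _{n}\leq 0.1\delta $, so $\delta =0$. This proves both
uniqueness and convergence. $\blacksquare $

\medskip

The method of Theorem 1 also frees all $N\binom{N+p}{p}$ coefficients of the
systems of degree $p$ considered in [4]. Here we do not determine the
threshold.

\medskip

\textbf{Theorem 4}. \textit{For each integer $p\geq 3$ there is
$\varepsilon _{p}>0$, independent of $N$, with the following property. Let
$0\leq \varepsilon \leq \varepsilon _{p}$, and let $\mathbf{G}$ be a
polynomial map of $K$ into itself of degree at most $p$. Then the system}
\begin{equation*}
y_{n}(\ell +1)=(1-\varepsilon )[1-y_{n}(\ell )]^{p}+\varepsilon G_{n}(\mathbf{y}(\ell ))
\end{equation*}
\textit{has exactly $3^{N}$ 2-periodic solutions in $K$, and every solution in
$K$ tends to one of them.}

\textit{Proof}. Put $f(y)=(1-y)^{p}$, $\lambda =1-\varepsilon $ and
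$\omega (y)=\sqrt{y(1-y)}$, and measure both $y_{n}$ and $G_{n}$ by the angle
$\int dy/\omega (y)$. Lemma 1 holds with $p$ in place of 2. So the proofs of
(i) and (ii) apply once we have the analogues of (\ref{swap}), of Lemma 2, and
of (\ref{lip2}) with a constant less than $1/p$.

The fixed points of $f\circ f$ in $[0,1]$ are the zeros of $f-f^{-1}$. They
include $0$, $1$ and the fixed point $\overline{y}$ of $f$. The derivative of
$f-f^{-1}$ vanishes where $p^{2}y^{1-1/p}(1-y)^{p-1}=1$, which by strict
log-concavity happens at most twice. By Rolle's theorem there are no other
zeros, and $(f\circ f)^{\prime }(\overline{y})\neq 1$. The derivative of
$f\circ f$ vanishes at $0$ and $1$, so $f(f(y))<y$ on $(0,\overline{y})$, and
$\overline{y}$ is repelling.

Choose $y_{-}\in (0,\overline{y})$ and $y_{+}\in (f^{-1}(y_{-}),f(y_{-}))$,
and cut $[0,1]$ into three intervals at $y_{\pm }$. For small $\varepsilon $
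the following hold uniformly in $g,h\in [0,1]$. The map
$y\mapsto z=\lambda f(y)+\varepsilon g$ sends each outer interval into the
other. The map $T(y)=\lambda f(z)+\varepsilon h$ sends $[0,1]$ into itself and
is $C^{1}$-close to $f\circ f$. It therefore has exactly one fixed point in
each interval, close to $0$, $\overline{y}$ or $1$, and it obeys the sign rule
of Lemma 2. The corresponding $z$ is close to $1$, $\overline{y}$ or $0$. At
these fixed points $|1-T^{\prime }|\geq \nu _{p}>0$, with $\nu _{p}$ depending
only on $p$.

At a fixed point,
$(1-T^{\prime })\,dy=\varepsilon \,dh+\lambda f^{\prime }(z)\,\varepsilon \,dg$.
We have $y\geq \varepsilon h$, $1-y\geq \varepsilon (1-h)$ and
$\max (y,1-y)\geq 1/2$, so
$\varepsilon \omega (h)\leq \sqrt{2\varepsilon }\,\omega (y)$. Likewise
$\varepsilon \omega (g)\leq \sqrt{2\varepsilon }\,\omega (z)$. The
Bernstein--Szeg\H{o} inequality for $f$ and the concavity of $\omega $ give
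\begin{equation*}
\lambda |f^{\prime }(z)|\,\omega (z)\leq p\lambda \,\omega (f(z))\leq p\,\omega (y).
\end{equation*}
So (\ref{lip2}) holds with the constant $(1+p)\sqrt{2\varepsilon }/\nu _{p}$,
which is less than $1/p$ for small $\varepsilon $. The $3^{N}$ solutions are
distinct, because the fixed points stay away from $y_{\pm }$. $\blacksquare $

\bigskip

\textbf{References}

[1] F. Calogero, ``Simple recursions displaying interesting evolutions'',
arXiv:2405.00370 (2024).

[2] F. Calogero, ``A simple approach to identify systems of nonlinear
recursions featuring solutions whose evolution is explicitly ascertainable and
which may be asymptotically isochronous as functions of the independent
variable (a ticking time)'', arXiv:2410.14448 (2024).

[3] F. Calogero, ``Systems of several first-order quadratic recursions whose
evolution is easily ascertainable'', arXiv:2411.07682 (2024).

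[4] F. Calogero, ``Simple systems of nonlinear recursions whose evolution is
rather easily ascertained'', arXiv:2502.12331 (2025).

[5] R. S. MacKay and J.-A. Sepulchre, ``Multistability in networks of weakly
coupled bistable units'', Physica D \textbf{82}, 243--254 (1995).

[6] K. Kaneko, ``Period-doubling of kink-antikink patterns, quasiperiodicity
in antiferro-like structures and spatial intermittency in coupled logistic
lattice'', Prog. Theor. Phys. \textbf{72}, 480--486 (1984).

[7] J. P. Keener, ``Propagation and its failure in coupled systems of discrete
excitable cells'', SIAM J. Appl. Math. \textbf{47}, 556--572 (1987).

[8] R. Carretero-Gonz\'{a}lez, D. K. Arrowsmith and F. Vivaldi, ``Mode-locking
in coupled map lattices'', Physica D \textbf{103}, 381--403 (1997).

[9] D. Angeli and E. D. Sontag, ``Monotone control systems'', IEEE Trans.
Automat. Control \textbf{48}, 1684--1698 (2003).

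[10] M. Dubiner, ``The theory of multi-dimensional polynomial approximation'',
J. Anal. Math. \textbf{67}, 39--116 (1995).

[11] P. Borwein and T. Erd\'{e}lyi, \textit{Polynomials and Polynomial
Inequalities}, Springer (1995).

[12] M. W. Hirsch, C. C. Pugh and M. Shub, \textit{Invariant Manifolds},
Lecture Notes in Mathematics 583, Springer (1977).

\end{document}
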